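# A short proof of Lawson's theorem on adjoining roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson showed that a map $\rho$ from an abelian group $A$ to the Picard spectrum of a presentably symmetric monoidal ∞-category makes $\coprod_a\rho(a)$ the universal commutative algebra over which $\rho$ is null. This governs the adjunction of roots of units and of invertible objects. Earlier proofs of the general statement use operadic Kan extensions or Day convolution. We give a direct proof that uses neither. Cocones under $\rho$ form an ∞-operad, and all spaces of operations out of the coproduct cocone are contractible. This gives both the algebra structure and its universal property.

## 1. Introduction

### The theorem

Let $\mathcal C$ be a symmetric monoidal ∞-category with small colimits, preserved by $\otimes$ in each variable. We do not assume that $\mathcal C$ is presentable. Let $A$ be an abelian group, also regarded as an Eilenberg–Mac Lane spectrum. A map of spectra $\rho\colon A\to\mathfrak{pic}(\mathcal C)$ is the same as a symmetric monoidal functor $A\to\mathcal C$.

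For $R\in\mathrm{CAlg}(\mathcal C)$, let $\mathrm{Null}(R)$ be the space of nullhomotopies of the composite
$$A\xrightarrow{\ \rho\ }\mathfrak{pic}(\mathcal C)\longrightarrow\mathfrak{pic}(\mathrm{Mod}_R).$$

**Theorem 1** (Lawson). *The object $T=\coprod_{a\in A}\rho(a)$ has a commutative algebra structure, functorial in $\rho$, and a nullhomotopy $\tau\in\mathrm{Null}(T)$ such that*
$$\mathrm{Map}_{\mathrm{CAlg}(\mathcal C)}(T,R)\longrightarrow \mathrm{Null}(R),\qquad f\longmapsto f_*\tau,$$
*is an equivalence for every $R$. The component $\tau_a\colon T\otimes\rho(a)\xrightarrow{\sim}T$ is the $T$-linear extension of the inclusion $\iota_a\colon\rho(a)\to T$.*

This is the central result of [L] (§5, Proposition 25). Lawson's coherent equivalences $\phi_a$ are the inverses of the $\tau_a$. In Section 4 we deduce his results on roots of units, roots of invertible objects and Brauer classes.

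### Earlier proofs

I know of three approaches.

1. **Operadic Kan extension.** Lawson quotes two theorems of Antolín-Camarena and Barthel [AB, Theorems 2.8 and 2.13], which supply the algebra and describe maps out of it. He then examines the invertible objects of a monoidal slice category. The quoted theorems rest on Lurie's theories of operadic colimits, operadic Kan extensions and monoidal slices [HA, §§3.1.1–3.1.3, 2.2.2]. Arakawa [Ar] devotes a paper to the details of the Kan extension theorem. Other treatments of free algebras use Day convolution [CH] or monoidal envelopes [BL].

2. **Day convolution.** One extends $\mathrm{Pic}(\mathcal C)\to\mathcal C$ to a symmetric monoidal functor on presheaves [ABG] and identifies presheaves monoidally with spaces over $\mathrm{Pic}(\mathcal C)$ [Ra]. One then determines the multiplication on the right adjoint and computes its units. See [CCRY, §7] and [RSS] for this framework, and Kaminski [K, §2] for a recent complete account in the motivic setting.

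3. **A pushout of group algebras** [MQR, ABGHR]. This is short, but it applies only when $\rho$ lands in the unit component. It misses Lawson's example $2\mathbb Z\to\mathfrak{pic}(MU)$, and all nontrivial Brauer classes.

### What is new

The contribution is the proof. The two general approaches first establish a theorem that puts multiplicative structures on colimits, and then extract the universal property from it. We replace both stages with one computation, which amounts to
$$T^{\otimes n}\simeq\coprod_{(a_1,\dots,a_n)\in A^n}\rho(a_1+\dots+a_n).\tag{1}$$
In an ordinary category, (1) says that exactly one map $T^{\otimes n}\to T$ is compatible with the inclusions $\iota_a$. Uniqueness then forces the algebra axioms. We show that this argument works in an ∞-category, with "unique" replaced by "contractible".

The argument invokes no operadic colimits, Kan extensions, free algebras, Day convolution or adjoint functor theorem. It exploits two features of Lawson's setting: $\rho$ is strong monoidal, and $A$ is discrete. I do not claim to reprove the more general theorem of [AB] on lax functors and arbitrary operads.

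Several ingredients are familiar. Obtaining $E_\infty$-structures from contractible spaces of operations goes back to Boardman–Vogt [BV] and May [M]. The space $G(X)$ below is the restriction to $A$ of the space $\mathrm{Pic}_{\downarrow X}$ of [AB], where multiplicative cocones also appear as monoidal transformations. The invertibility argument in Step 1 is classical; compare [DM, Proposition 1.13] and [K, §2.1].

## 2. Background

We use the language of [HA, Chapter 2]. An ∞-operad is written $\mathcal E^\otimes\to\mathrm{Fin}_*$, with spaces of operations $\mathrm{Mul}(e_1,\dots,e_n;e)$. A commutative algebra is a section that preserves inert morphisms. Pullbacks of ∞-operads are computed on total ∞-categories, so they are preserved by $\mathrm{Mul}$ and by $\mathrm{CAlg}$.

A lax symmetric monoidal functor is a map of ∞-operads. We write $\mathrm{Nat}^\otimes$ for the space of monoidal transformations, that is, transformations over $\mathrm{Fin}_*$. For a commutative algebra $R$, the constant lax functor $\underline R$ is the projection to $\mathrm{Fin}_*$ followed by $R$.

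Let $\mathcal S$ denote spaces with the cartesian product, in a universe containing the mapping spaces of $\mathcal C$. The proof uses three standard facts.

* **Straightening** [HTT, §2.2.1]. Functors $\mathcal B\to\mathcal S$ are equivalent to left fibrations over $\mathcal B$, compatibly with pullback. In invariant terms, a left fibration is a functor along which each morphism has a contractible space of lifts with prescribed source.

* **Lax functors to spaces** [HA, Proposition 2.4.1.7]. Lax symmetric monoidal functors $\mathcal C\to\mathcal S$ are equivalent to functors $G\colon\mathcal C^\otimes\to\mathcal S$ for which the inert morphisms induce equivalences $G(X_1,\dots,X_n)\simeq\prod_iG(X_i)$.

* **Extension of scalars** [HA, §4.5.3]. The $\mathrm{Mod}_R^\otimes$ are the fibres of a cocartesian fibration $\mathrm{Mod}(\mathcal C)^\otimes\to\mathrm{CAlg}(\mathcal C)$, with symmetric monoidal transport functors. On the fibre over $R$, the forgetful functor $U\colon\mathrm{Mod}(\mathcal C)^\otimes\to\mathcal C^\otimes$ is right adjoint over $\mathrm{Fin}_*$ to $R\otimes-$. It takes the unit algebra $\mathbf 1_R$ to $R$.

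The theory of modules is already needed to state Theorem 1. We use it only in Step 1.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $t$ be an object of an ∞-operad $q\colon\mathcal E^\otimes\to\mathrm{Fin}_*$. Suppose that $\mathrm{Mul}(t,\dots,t;e)$ is contractible for every object $e$ and every number $n\ge0$ of inputs. Then $t$ underlies an initial object of $\mathrm{CAlg}(\mathcal E)$.*

*Proof.* Let $t_n=(t,\dots,t)$, lying over $\langle n\rangle$. For any $z\in\mathcal E^\otimes$, the fibres of
$$\mathrm{Map}(t_n,z)\longrightarrow\mathrm{Hom}(\langle n\rangle,qz)$$
are products of spaces $\mathrm{Mul}(t,\dots,t;e)$, so this map is an equivalence. Hence $q$ has a left adjoint $\ell$ with $\ell\langle n\rangle=t_n$ and identity unit. In particular, $\ell$ is a section of $q$.

Let $\alpha\colon\langle n\rangle\to\langle m\rangle$ be inert. Its inert lift starting at $t_n$ ends at $t_m$. Up to homotopy there is only one morphism $t_n\to t_m$ over $\alpha$, so $\ell(\alpha)$ is inert. Thus $\ell$ is a commutative algebra.

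For any commutative algebra $\sigma$, the space of algebra maps $\ell\to\sigma$ is the fibre over the identity of $\mathrm{Nat}(\ell,\sigma)\to\mathrm{Nat}(\mathrm{id},q\sigma)$. This map is an equivalence by adjunction, so $\ell$ is initial. ∎

We will construct an ∞-operad whose commutative algebras are the algebras $R$ equipped with a point of $\mathrm{Null}(R)$, and apply the lemma to it.

### Step 1. Nullhomotopies are monoidal transformations

Put $L=R\otimes\rho\colon A\to\mathrm{Mod}_R$. By the definition of $\mathfrak{pic}$, the space $\mathrm{Null}(R)$ consists of the invertible monoidal transformations $v\colon L\to\underline{\mathbf 1_R}$.

Every monoidal transformation $v\colon L\to\underline{\mathbf 1_R}$ is invertible. Indeed, $v_0$ is an equivalence by unitality, and multiplicativity identifies $v_0$ with
$$v_a\otimes v_{-a}\;\simeq\; v_a\circ(L(a)\otimes v_{-a})\;\simeq\; v_{-a}\circ(v_a\otimes L(-a)).$$
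So $v_a$ has a right inverse, and $v_a\otimes L(-a)$ has a left inverse. Since $L(-a)$ is invertible, $v_a$ also has a left inverse.

The adjunction between $R\otimes-$ and $U$ now gives
$$\mathrm{Null}(R)\simeq\mathrm{Nat}^\otimes(R\otimes\rho,\underline{\mathbf 1_R})\simeq\mathrm{Nat}^\otimes(\rho,\underline R).\tag{2}$$
This is natural in $R$, since the last map precomposes with the cocartesian arrow $\rho\to R\otimes\rho$ and applies the single functor $U$.

### Step 2. Homogeneous elements

For $X\in\mathcal C$, define its space of *homogeneous elements* by
$$G(X)=\coprod_{a\in A}\mathrm{Map}_{\mathcal C}(\rho(a),X).$$
We make $G$ lax symmetric monoidal.

Let $\mathcal H=A^\otimes\times_{\mathcal C^\otimes}\mathrm{Fun}(\Delta^1,\mathcal C)^\otimes$, formed using $\rho$ and the source functor. Its objects are triples $(a,X,u)$, where $a\in A^\otimes$, $X\in\mathcal C^\otimes$, and $u\colon\rho(a)\to X$ lies over an identity of $\mathrm{Fin}_*$.

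The functor $\mathcal H\to\mathcal C^\otimes$ given by $(a,X,u)\mapsto X$ is a left fibration. To see this, let $f\colon X\to Y$ lie over $\alpha$. A lift of $f$ starting at $(a,X,u)$ consists of

* a morphism $g\colon a\to b$ over $\alpha$, and
* a morphism $v\colon\rho(b)\to Y$ over the identity, with a homotopy $v\circ\rho(g)\simeq f\circ u$.

There is exactly one such $g$. Since $\rho$ is symmetric monoidal, $\rho(g)$ is cocartesian, so the remaining data form a contractible space.

The fibre over $(X_1,\dots,X_n)$ is $\prod_iG(X_i)$, and inert morphisms act by projections. Straightening therefore makes $G$ lax symmetric monoidal. By the description of lifts, a map $f\colon X_1\otimes\dots\otimes X_n\to Y$ acts by
$$f_*\colon\prod_iG(X_i)\to G(Y),\qquad (a_i,u_i)_i\longmapsto\Big(\sum_i a_i,\ f\circ\bigotimes_i u_i\Big),\tag{3}$$
naturally in $f$. Here we identify $\rho(\sum a_i)$ with $\bigotimes\rho(a_i)$.

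Call a map $s\colon A\to G(X)$ *graded* if each $s(a)$ lies in the summand indexed by $a$. A graded map is just a cocone $(\rho(a)\to X)_{a\in A}$.

If $R$ is a commutative algebra, then $G(R)$ is the $E_\infty$-space corresponding to the left fibration $R^*\mathcal H\to\mathrm{Fin}_*$. An $E_\infty$-map $A\to G(R)$ is therefore a lift of $\underline R\colon A^\otimes\to\mathcal C^\otimes$ to $\mathcal H$. By the definition of $\mathcal H$, such a lift is a homomorphism $h\colon A\to A$ with a monoidal transformation $\rho h\to\underline R$. The homomorphisms form a discrete set, and the graded maps are those with $h=\mathrm{id}$. With (2), this gives an equivalence, natural in $R$,
$$\mathrm{Null}(R)\simeq\{\text{graded }E_\infty\text{-maps }A\to G(R)\}.\tag{4}$$

### Step 3. The operad of cocones

Form the pullback of ∞-operads
$$\mathcal C\xrightarrow{\ (\underline A,\;G)\ }\mathcal S\times\mathcal S\xleftarrow{\ (\text{source},\;\text{target})\ }\mathrm{Fun}(\Delta^1,\mathcal S),$$
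where the last two categories carry their cartesian products. Its objects are pairs $(X,\ s\colon A\to G(X))$. Let $\mathcal E$ be the full suboperad on the pairs with $s$ graded.

Since $\mathrm{CAlg}$ preserves pullbacks, $\mathrm{CAlg}(\mathcal E)$ is the ∞-category of commutative algebras $R$ with a graded $E_\infty$-map $A\to G(R)$. By (4), it is the ∞-category of pairs $(R,\ v\in\mathrm{Null}(R))$.

An operation in $\mathcal E$ from $(X_1,s_1),\dots,(X_n,s_n)$ to $(Y,s)$ is a map $f\colon\bigotimes_iX_i\to Y$ together with a homotopy filling the square
$$\begin{array}{ccc}
A^n&\xrightarrow{\ \prod s_i\ }&\prod_iG(X_i)\\[2pt]
{\scriptstyle\mathrm{sum}}\big\downarrow&&\big\downarrow{\scriptstyle f_*}\\[2pt]
A&\xrightarrow{\quad s\quad}&G(Y).
\end{array}$$

Take $t=(T,\iota)$, the coproduct cocone. Then $\mathrm{Mul}(t,\dots,t;(Y,s))$ is the fibre over $s\circ\mathrm{sum}$ of the map $f\mapsto f_*\circ\iota^{\times n}$. By (3), this map is the composite
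$$\mathrm{Map}(T^{\otimes n},Y)\longrightarrow\prod_{(a_i)\in A^n}\mathrm{Map}\big(\rho(a_1+\dots+a_n),Y\big)\hookrightarrow\mathrm{Map}(A^n,G(Y)).$$
The first arrow restricts along the maps $\iota_{a_1}\otimes\dots\otimes\iota_{a_n}$. It is an equivalence by (1), which holds because $\otimes$ preserves coproducts in each variable. For $n=0$, formula (1) reads $\mathbf 1\simeq\rho(0)$. The second arrow is the inclusion of a union of components, and this union contains $s\circ\mathrm{sum}$ because $s$ is graded. So the fibre is contractible.

By Lemma 2, $(T,\iota)$ underlies an initial object $(T,\tau)$ of $\mathrm{CAlg}(\mathcal E)$. Initiality says exactly that $f\mapsto f_*\tau$ is an equivalence $\mathrm{Map}(T,R)\to\mathrm{Null}(R)$ for every $R$. Under (2), $\tau$ corresponds to a transformation with components $\iota_a$, which gives the formula for $\tau_a$.

Finally, $T$ corepresents $R\mapsto\mathrm{Nat}^\otimes(\rho,\underline R)$, so it is functorial in $\rho$ by the Yoneda lemma. ∎

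## 4. Adjoining roots

For $R\in\mathrm{CAlg}(\mathcal C)$, let $\mathfrak{gl}_1R$ be its connective spectrum of units. Its underlying space is $\mathrm{Aut}_R(R)\subset\mathrm{Map}(\mathbf 1,R)$, and $\Sigma\mathfrak{gl}_1R$ is the unit component of $\mathfrak{pic}(\mathrm{Mod}_R)$.

**Corollary 3.** *Let $\rho\colon A\to\Sigma\mathfrak{gl}_1\mathbf 1$ have fibre $E$. Then $T$ is initial among commutative algebras $R$ with an extension of $\mathfrak{gl}_1\mathbf 1\to\mathfrak{gl}_1R$ over $E$. The universal extension sends a point of $\Omega^\infty E$ over $a\in A$ to a map $\mathbf 1\to T$ that identifies $\mathbf 1$ with the summand $\rho(a)$.*

*Proof.* Passing to the unit component does not change the space of nullhomotopies. Since $E$ is the cofibre of $\Sigma^{-1}A\to\mathfrak{gl}_1\mathbf 1$, nullhomotopies of $A\to\Sigma\mathfrak{gl}_1R$ are the same as extensions over $E$. So the first claim follows from Theorem 1.

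Explicitly, a nullhomotopy gives the extension
$$E=\mathrm{fib}(A\to\Sigma\mathfrak{gl}_1\mathbf 1)\longrightarrow\mathrm{fib}(0\to\Sigma\mathfrak{gl}_1R)=\mathfrak{gl}_1R.$$
A point of $\Omega^\infty E$ is a pair $(a,\ \theta\colon\mathbf 1\simeq\rho(a))$. For the nullhomotopy $\tau$, its image is the automorphism $\tau_a\circ(T\otimes\theta)$ of $T$. This corresponds to $\iota_a\circ\theta\colon\mathbf 1\to T$. ∎

**Corollary 4** (roots of units; [L, §2]). *Let $k$ be a commutative ring spectrum, and let $\rho\colon A\to\Sigma\mathfrak{gl}_1k$ have fibre $E$. Then*
$$T\simeq\mathbb S[\Omega^\infty E]\otimes_{\mathbb S[\mathrm{GL}_1k]}k,\qquad \pi_*T\cong\mathbb Z[\pi_0E]\otimes_{\mathbb Z[(\pi_0k)^\times]}\pi_*k.$$
*In particular, suppose that $\rho$ is a formal $n$th root of a unit $\alpha$, so that $A=\mathbb Z/n$ and some $x\in\pi_0E$ over $1$ satisfies $x^n=\alpha$. Then $\pi_*T\cong(\pi_*k)[x]/(x^n-\alpha)$.*

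*Proof.* Take $\mathcal C=\mathrm{Mod}_k$. Spherical group algebras are left adjoint to units, so the displayed pushout has the universal property of Corollary 3.

The homomorphism $\pi_0E\to(\pi_0T)^\times$ gives a ring map from the algebraic tensor product to $\pi_*T$. Choose a lift in $\pi_0E$ of each $a\in A$. These lifts form a $\pi_*k$-basis of the source. By Corollary 3 their images form a basis of $\pi_*T$, so the map is an isomorphism. For a formal root, use the lifts $1,x,\dots,x^{n-1}$. ∎

Now let $\mathcal D$ be presentably symmetric monoidal, and put $\mathrm{Cat}_{\mathcal D}=\mathrm{Mod}_{\mathcal D}(\mathrm{Pr}^L)$. We recall its standard properties [HTT, §5.5.3; HA, §§3.4.1, 4.8.1].

* It has small colimits, preserved by $\otimes_{\mathcal D}$ in each variable. Its small coproducts agree with products.
* Its commutative algebras are the presentably symmetric monoidal ∞-categories $\mathcal D'$ under $\mathcal D$.
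* Such an algebra $\mathcal D'$ has module category $\mathrm{Cat}_{\mathcal D'}$ and spectrum of units $\mathfrak{pic}(\mathcal D')$.

The Brauer spectrum is $\mathfrak{br}(\mathcal D)=\mathfrak{pic}(\mathrm{Cat}_{\mathcal D})$. Imposing a compact generation condition on Brauer classes only selects components, so it does not affect spaces of nullhomotopies.

**Corollary 5** (Brauer classes and roots of invertible objects; [L, §§7, 9]).

1. *For $\rho\colon A\to\mathfrak{br}(\mathcal D)$, the ∞-category $\mathcal T=\prod_a\rho(a)$ is presentably symmetric monoidal under $\mathcal D$. It is initial among such $\mathcal D'$ equipped with a nullhomotopy of $A\to\mathfrak{br}(\mathcal D')$.*

2. *Suppose that $\rho$ comes from a map $A\to\Sigma\mathfrak{pic}(\mathcal D)$ with fibre $E$. Then $\mathcal T\simeq\prod_A\mathcal D$ as a $\mathcal D$-module, and $\mathcal T$ is initial among the $\mathcal D'$ with an extension of $\mathfrak{pic}(\mathcal D)\to\mathfrak{pic}(\mathcal D')$ over $E$. It agrees with Lawson's grading extension*
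$$\mathcal P(\Omega^\infty E)\otimes_{\mathcal P(\mathrm{Pic}\,\mathcal D)}\mathcal D.$$

*Proof.* Apply Theorem 1 and Corollary 3 to $\mathcal C=\mathrm{Cat}_{\mathcal D}$. Lawson's pushout is defined using the adjunction between the presheaf functor $\mathcal P$ and $\mathrm{Pic}$ [ABG]. That adjunction gives it the same universal property as $\mathcal T$. ∎

Presheaves enter only in this last comparison with Lawson's definition. As an instance of (2), suppose that $A=\mathbb Z/n$ and that $x\in\pi_0E$ satisfies $nx=[\omega]$ for an invertible object $\omega$ of $\mathcal D$. Then the image of $x$ in $\mathcal T$ is an $n$th tensor root of $\omega$.
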